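\documentclass[11pt,twoside,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}

\newcommand{\NC}{\mathrm{NC}}
\newcommand{\SP}{\mathcal{P}}
\newcommand{\irr}{\mathrm{irr}}
\newcommand{\ub}{u_{\mathrm{Bool}}}
\newcommand{\um}{u_{\mathrm{mon}}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}

\title{Cumulant-cumulant relations for general independences\\ and the size of the monotone expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Multivariate monotone cumulants expand in free and Boolean cumulants with Murua's tree coefficients. We extend this to a closed formula leading from any family of cumulants to the cumulants of any universal independence. For classical cumulants in terms of monotone ones, the case left open by Arizmendi, Hasebe, Lehner and Vargas, we obtain a cancellation-free formula, which gives the sign and the support of the coefficients. We then determine the size of the original expansion. For large $k$, the largest absolute value of Murua's coefficient on trees with $k$ vertices is $|B_{k-1}|$ if $k$ is odd and $\frac32|B_{k-2}|$ if $k$ is even. The best bound for the $n$th monotone cumulant of contractions is asymptotic to $(\ee^{2\pi}+(-1)^n\ee^{-2\pi})(n-2)!/(2\pi)^{n-2}$.
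\end{abstract}

\begin{quote}
{\footnotesize{\bf Keywords:} monotone cumulants; classical cumulants; mixed independences; set partitions; chromatic polynomial; rooted trees; Bernoulli numbers.}\\
{\footnotesize{\bf MSC Classification}: 46L53; 46L54; 05A18; 05C31; 11B68}
\end{quote}

\tableofcontents

\section{Introduction}
\label{sec:intro}

Classical, free, Boolean and monotone independence each have their own cumulants. Any one of these families determines the moments, and therefore the other three, so there are twelve cumulant-cumulant relations to describe. After work of Lehner \cite{L02}, Belinschi and Nica \cite{BN08} and Josuat-Verg\`es \cite{JV13}, they were studied systematically by Arizmendi, Hasebe, Lehner and Vargas \cite{AHLV}. Two gaps remained. Monotone cumulants were expressed through the other families in one variable only, and the coefficients expressing classical cumulants through monotone ones were computed only for special partitions.

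Celestino, Ebrahimi-Fard, Patras and Perales \cite{CEPP} addressed the first gap by means of the pre-Lie Magnus expansion. For the monotone, free and Boolean cumulants $\rho,\kappa,\beta$, their theorem reads
\begin{equation}\label{CEPP}
\rho(a_1\cdots a_n)=\sum_{\pi\in\NC^{\irr}(n)}(-1)^{|\pi|-1}\omega(t(\pi))\,\kappa_\pi
=\sum_{\pi\in\NC^{\irr}(n)}\omega(t(\pi))\,\beta_\pi ,
\end{equation}
where $t(\pi)$ is the nesting tree of $\pi$ and $\omega$ is Murua's coefficient \cite{Murua}. This result has since been rederived from forest formulas \cite{CP} and complemented by a formula in terms of moments \cite{AC}. A convolution framework for such transitions was developed over non-crossing partitions in \cite{CENPW} and over all partitions in \cite{Perales}. In the same period many further independences appeared, governed by trees \cite{JL}, digraphs \cite{AMV,JOW} and bigraphs \cite{GJ}. To our knowledge, \eqref{CEPP} has not been extended to them, the second gap in \cite{AHLV} has stayed open, and the size of the terms in \eqref{CEPP} has not been determined.

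\smallskip

This paper treats these three questions. Theorem \ref{thm:general} expresses the cumulants of any universal independence through any other family of cumulants. For digraph independences the coefficients are explicit sums over colourings of blocks, and \eqref{CEPP} is the case of a single directed edge. For the classical cumulants $\gamma$ we then prove (Theorem \ref{thm:classical})
\[
\gamma(a_1\cdots a_n)=\sum_{\pi\in\SP^{\irr}(n)}\frac{(-1)^{|\pi|-1}}{|\pi|!}\sum_{\lambda}a\big(\Gamma(\pi,\lambda)\big)\,\rho_\pi ,
\]
where $\lambda$ runs over the total orders of the blocks and $a(\Gamma(\pi,\lambda))$ counts certain acyclic orientations of an explicit graph. This completes the list of twelve relations. Finally we make \eqref{CEPP} quantitative. Theorem \ref{thm:max} gives the exact maximum of $|\omega|$ on trees of any large size, together with all the trees attaining it. Theorem \ref{thm:norm} gives the optimal constant in $|\rho(a_1\cdots a_n)|\le M_n\|a_1\|\cdots\|a_n\|$ for $C^*$-probability spaces:
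\[
M_n=\Big(\ee^{2\pi}+(-1)^n\ee^{-2\pi}+O\Big(\frac{\log n}{n}\Big)\Big)\frac{(n-2)!}{(2\pi)^{n-2}}.
\]
Theorem \ref{thm:max} is false for some small trees, and we do not compute the size from which it holds.

Several of our tools are due to others. The description of cumulants as linear terms in the number of independent copies comes from \cite{L04,HS,HL}, and Jekel and Liu \cite{JL} obtained cumulants for non-associative independences. The link between $\omega$ and order polynomials is in \cite{WZ}. The passage to chromatic polynomials is the Mayer expansion of statistical mechanics, and it parallels the Tutte polynomial formulas of \cite{JV13,AHLV}. Factorial growth of series of this kind is familiar in backward error analysis \cite[Ch.~IX]{HLW}.

\smallskip

Section \ref{sec:part} collects what we need on partitions and trees. Section \ref{sec:general} proves the general relation, and Section \ref{sec:classical} the classical-monotone one. Section \ref{sec:omega} estimates Murua's coefficients and finds their extremal values. Section \ref{sec:norm} applies the estimates to the norm of monotone cumulants.

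\medskip

Throughout, $(A,\varphi)$ is a unital complex algebra with a unital linear functional. Positivity is used only in Section \ref{sec:norm}. Since $\pi$ will denote partitions, we write $\tau$ for the number $2\pi$, and we put $b_j:=j!/\tau^j$. The Bernoulli numbers are defined by $z/(\ee^z-1)=\sum_j B_jz^j/j!$. They vanish for odd $j\ge3$, and
\begin{equation}\label{bern}
B_j=(-1)^{j/2+1}\,2\zeta(j)\,b_j\quad(j\ge2\text{ even}),\qquad |B_j|\le 4b_j\quad(j\ge0).
\end{equation}

\section{Set partitions and rooted trees}
\label{sec:part}

Let $\SP(n)$ be the lattice of partitions of $[n]=\{1,\dots,n\}$, with the one-block partition $1_n$ as largest element. The subsets of non-crossing and interval partitions are $\NC(n)$ and $\mathrm I(n)$. If $S$ is a union of blocks of $\pi$, the restriction $\pi|_S$ is identified with a partition of $[|S|]$.

For disjoint sets $V,W$ we write $V\to W$, and say that $V$ \emph{covers} $W$, if some element of $W$ lies between $\min V$ and $\max V$. Two blocks cross exactly when each covers the other. If only $V\to W$ holds, then $W$ is nested in $V$. The connected components of the relation $\to$ are the irreducible components of $\pi$, and the superscript $\irr$ selects the partitions with one component. Merging crossing blocks yields the non-crossing closure $\bar\pi$, the smallest non-crossing partition above $\pi$. The nesting order of a non-crossing partition $\pi$ is a rooted forest $t(\pi)$, whose roots are the outer blocks.

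We use two elementary facts.
\begin{itemize}
\item[(P1)] Let $S,S'$ be disjoint unions of blocks of $\pi$, with $\pi|_S$ irreducible. Then $S\to S'$ if and only if $V\to W$ for some blocks $V\subseteq S$, $W\subseteq S'$. Indeed, the convex hull of $S$ is the union of the convex hulls of its blocks.
\item[(P2)] Let $\pi$ be non-crossing. The non-crossing $\sigma\ge\pi$ such that $\pi|_S$ is irreducible for all $S\in\sigma$ are exactly the partitions obtained by contracting a set of edges of $t(\pi)$, and $t(\sigma)$ is the contracted forest. Indeed, merging a block with its parent creates no crossing, whereas merging it with an ancestor but not with its parent does. This is the min-max order of \cite{BN08}.
\end{itemize}

For a forest $F$, let $|F|$ be its number of vertices and $r(F)$ its number of non-leaf vertices. An isolated vertex $\bullet$ counts as a leaf. Disjoint unions are written as products, and $B_+(F)$ is the tree obtained by joining the roots of $F$ to a new root. We write $s_v$ for the size of the subtree $t_v$ rooted at $v$, and $F!=\prod_v s_v$. If $X$ is a set of vertices, $F\setminus X$ is the forest induced by the ancestor order on the other vertices.

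The strict order polynomial $P_F(N)$ counts the maps from $F$ to $[N]$ that increase strictly away from the roots. It has degree $|F|$ and leading coefficient $1/F!$, and it vanishes at $0$ unless $F$ is empty. We have
\begin{equation}\label{rec}
P_\emptyset=1,\qquad P_{FF'}=P_FP_{F'},\qquad P_{B_+(F)}=\Sigma P_F,
\end{equation}
where $(\Sigma R)(N)=R(0)+\dots+R(N-1)$. By Faulhaber's formula,
\begin{equation}\label{faul}
\Sigma x^j=\sum_{i=1}^{j+1}\frac{j!}{i!}\,\frac{B_{j+1-i}}{(j+1-i)!}\,x^i .
\end{equation}
Murua's coefficient of a tree is $\omega(t)=\sum_l\frac{(-1)^{l-1}}{l}\omega_l(t)$, where $\omega_l(t)$ counts the strictly increasing surjections onto $[l]$. As $P_t(x)=\sum_l\omega_l(t)\binom xl$, this means $\omega(t)=P_t'(0)$. Hence
\begin{equation}\label{umbral}
\omega(B_+(F))=\sum_jp_jB_j\qquad\text{if}\quad P_F(x)=\sum_jp_jx^j .
\end{equation}

\section{Colourings and cumulant-cumulant relations}
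\label{sec:general}

In this section we attach cumulants to a general independence and express them through an arbitrary second family.

\smallskip

Moments and cumulants are linear forms on $\bigoplus_{n>0}A^{\otimes n}$, whose elements are written as words. The moment form is denoted by $\phi$. For a form $\alpha$, the symbol $\alpha_\pi$ stands for $\prod_{V\in\pi}\alpha(a_V)$, where $a_V$ is the subword of $a_1\cdots a_n$ indexed by $V$.

A \emph{weight} is a complex function $u$ on $\bigsqcup_n\SP(n)$. It has \emph{degree} $N$ if $u(1_n)=N$ for all $n$. It \emph{factorises} if $u(\pi)$ is the product of its values on the irreducible components of $\pi$. As in \cite{CENPW,Perales}, we set
\[
(\alpha\cdot u)(a_1\cdots a_n)=\sum_{\pi\in\SP(n)}u(\pi)\,\alpha_\pi,\qquad
(u*v)(\pi)=\sum_{\sigma\ge\pi}v(\sigma)\prod_{S\in\sigma}u(\pi|_S).
\]
The product $*$ is associative, and $(\alpha\cdot u)\cdot v=\alpha\cdot(u*v)$. Let $\delta_x$ be the weight equal to $x$ on one-block partitions and to $0$ elsewhere. Then $(\delta_x*v)(\pi)=x^{|\pi|}v(\pi)$. Induction on the number of blocks shows that the weights of degree one form a group with unit $\delta_1$.

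Each weight $u$ of degree one defines a \emph{family of cumulants} $\alpha$ by $\phi=\alpha\cdot u$. The classical, free and Boolean cumulants $\gamma,\kappa,\beta$ have as weights the indicator functions of $\SP(n)$, $\NC(n)$ and $\mathrm I(n)$. We call the last one $\ub$. The weight $\um$ of the monotone cumulants $\rho$ is $1/t(\pi)!$ on non-crossing partitions and $0$ elsewhere \cite{HS,AHLV}. All four weights factorise.

A universal notion of independence for $N$ algebras computes mixed moments as fixed linear combinations of products of marginal moments. The sum of $N$ independent copies then has moments $\phi\cdot T$ for some weight $T$ of degree $N$. We need nothing else, so we call any weight of integer degree $N\ge2$ a \emph{rule}. This includes the bigraph independences of \cite{GJ} and the tree independences of \cite{JL} whose root has at least two children.

\begin{lemma}\label{lem:exist}
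For every rule $T$ of degree $N$ there is a unique weight $v$ of degree one with $v*T=\delta_N*v$.
\end{lemma}

\begin{proof}
The equation holds at $1_n$. At a partition with $k\ge2$ blocks it reads
\[
(N^k-N)\,v(\pi)=\sum_{\pi\le\sigma<1_n}T(\sigma)\prod_{S\in\sigma}v(\pi|_S),
\]
and the right side evaluates $v$ only on partitions with fewer blocks.
\end{proof}

The family $\theta$ defined by $\phi=\theta\cdot v$ will be called the \emph{$T$-cumulants}. The lemma says that summing $N$ independent copies multiplies them by $N$.

Our main examples come from a loopless digraph $G$ on $[N]$, which we declare to be either of \emph{tensor type} or of \emph{free type}. To a partition $\pi$ we associate a digraph $D(\pi)$ according to the type.
\begin{itemize}
\item In the tensor type, the vertices are the blocks of $\pi$ and the arcs are given by $\to$.
\item In the free type, $D(\pi)$ is the forest $t(\bar\pi)$, with arcs from parents to children.
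\end{itemize}
A map from the vertices of $D(\pi)$ to $[N]$ is a \emph{strict colouring} if it sends every arc to an edge of $G$. It is a \emph{weak colouring} if it sends every arc to an edge of $G$ or to a pair of equal colours. Let $h_G(\pi)$ be the number of strict colourings, except that in the free type we put $h_G(\pi)=0$ when $\pi$ has a crossing.

We define the rule $T_G:=\ub^{-1}*h_G$, so that $\phi\cdot T_G=\beta\cdot h_G$. Up to the orientation convention for edges, this is the rule of BMT independence \cite{AMV,GJ} in the tensor type, and of digraph independence \cite{JL,JOW} in the free type.

\begin{defi}
For a factorising weight $u$, let
\[
Z_G^u(\pi):=\sum_{f}\prod_{S}u(\pi|_S).
\]
Here $f$ runs over the weak colourings of $D(\pi)$. The sets $S$ are the unions of blocks given by the connected components of $D(\pi)$ when only the arcs with equally coloured ends are kept.
\end{defi}

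The lexicographic product $G[H]$ has an edge from $(i,a)$ to $(j,b)$ if $(i,j)$ is an edge of $G$, or if $i=j$ and $(a,b)$ is an edge of $H$. We write $G^m$ for the lexicographic powers, $G^0$ being a single vertex.

\begin{prop}\label{prop:colour}
If $u$ factorises, then $u*T_G^{*m}=Z^u_{G^m}$ for all $m\ge0$.
\end{prop}

\begin{proof}
Let $u^{\irr}$ agree with $u$ on irreducible partitions and vanish elsewhere. Factorisation means $u=u^{\irr}*\ub$, so $u*T_G=u^{\irr}*h_G$. Thus $(u*T_G)(\pi)$ is the sum of $\prod_{S\in\sigma}u(\pi|_S)$ over the pairs $(\sigma,f)$ in which $\sigma\ge\pi$, every $\pi|_S$ is irreducible, and $f$ is a strict colouring counted by $h_G(\sigma)$.

In the tensor type, (P1) shows that $f$ pulls back to a weak colouring of $D(\pi)$. As $G$ has no loops, its monochromatic components are the blocks of $\sigma$. Conversely, by (P1) again, merging the monochromatic components of a weak colouring produces such a pair $(\sigma,f)$. In the free type, $\sigma$ is non-crossing, so $\sigma\ge\bar\pi$, and $\pi|_S$ is irreducible exactly when $\bar\pi|_S$ is. The same correspondence now follows from (P2), the contracted edges being the monochromatic ones. In both cases $u*T_G=Z_G^u$.

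The weight $w=Z^u_H$ factorises again. A weak $G[H]$-colouring is a weak $G$-colouring together with a weak $H$-colouring of each of its monochromatic components. Hence $Z_G^w=Z^u_{G[H]}$. Since $Z^u_{G^0}=u$, the claim follows by induction on $m$.
\end{proof}

We can now state the general relation. Write $(q)_m=(1-q)(1-q^2)\cdots(1-q^m)$.

\begin{theo}\label{thm:general}
Let $T$ be a rule of degree $N$, with cumulants $\theta$ of weight $v$. Let $\alpha$ be any family of cumulants, of weight $u$. Then $\theta(a_1\cdots a_n)=\sum_{\pi\in\SP(n)}c(\pi)\,\alpha_\pi$, where, for $k=|\pi|$ and $q=1/N$,
\begin{equation}\label{general}
c(\pi)=\sum_{m=0}^{k-1}\frac{(-1)^m\,q^{m(m+3)/2}}{(q)_m\,(q)_{k-1-m}}\;(u*T^{*m})(\pi).
\end{equation}
Moreover, there is a polynomial $Z_\pi(x)=c(\pi)x+\dots+v(\pi)x^k$ with $Z_\pi(N^m)=(u*T^{*m})(\pi)$ for all $m\ge0$. If $T=T_G$ and $u$ factorises, these values are the colouring sums $Z^u_{G^m}(\pi)$.
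\end{theo}

\begin{proof}
Put $c=u*v^{-1}$, so that $\theta=\alpha\cdot c$. Lemma \ref{lem:exist} gives $u*T^{*m}=c*\delta_{N^m}*v$. We may therefore take
\[
Z_\pi(x):=(c*\delta_x*v)(\pi)=\sum_{\sigma\ge\pi}x^{|\sigma|}\,v(\sigma)\prod_{S\in\sigma}c(\pi|_S).
\]
The terms $\sigma=1_n$ and $\sigma=\pi$ give the coefficients of $x$ and $x^k$.

Now let
\[
L(y)=\prod_{j=1}^{k-1}\frac{1-q^{j+1}y}{1-q^j}=\sum_{m=0}^{k-1}L_my^m.
\]
Then $L(N)=1$ and $L(N^j)=0$ for $2\le j\le k$. Hence $\sum_mL_mZ_\pi(N^m)$ is the linear coefficient of $Z_\pi$. By the $q$-binomial theorem, the $L_m$ are the fractions in \eqref{general}. The last assertion is Proposition \ref{prop:colour}.
\end{proof}

Taking $u=\ub$ gives $Z_\pi(N^m)=h_{G^m}(\pi)$. Since $h_{G^m}$ factorises, so does the weight $v$. The colouring formula thus relates the cumulants of any two digraphs. For instance, if $G$ has $E$ edges and $\pi$ consists of two nested blocks, then $Z_\pi(1)=0$ and $Z_\pi(N)=E$, so the coefficient of $\beta_\pi$ is $-E/(N(N-1))$.

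The same choice of $u$ identifies the natural cumulants. Complete digraphs, empty digraphs and transitive tournaments are each stable under lexicographic powers, and $v(\pi)$ is read off as a leading coefficient.
\begin{itemize}
\item For a complete digraph, $Z_\pi$ is the chromatic polynomial of $D(\pi)$, or zero if $\pi$ has a crossing and the type is free. We get $\theta=\gamma$ in the tensor type and $\theta=\kappa$ in the free type.
\item For an empty digraph, $Z_\pi=x^{|\pi|}\ub(\pi)$, so $\theta=\beta$.
\item For a transitive tournament, $Z_\pi=P_{t(\pi)}$ if $\pi$ is non-crossing and $Z_\pi=0$ otherwise. So $\theta=\rho$.
\end{itemize}
In the tensor type, the product in $Z^u_G(\pi)$ equals $\prod_iu(\pi|_{f^{-1}(i)})$, empty colour classes being omitted. The last case then takes the following form.

\begin{cor}\label{cor:mono}
If $\alpha$ has a factorising weight $u$, the coefficient of $\alpha_\pi$ in $\rho$ is
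\[
\sum_{l\ge1}\frac{(-1)^{l-1}}{l}\sum_{f}\prod_{i=1}^lu(\pi|_{f^{-1}(i)}),
\]
where $f$ runs over the surjections $\pi\to[l]$ such that $f(V)\le f(W)$ whenever $V\to W$.
\end{cor}

\begin{proof}
Call the inner sum $z_l$. For the transitive tournament on $M$ vertices, $Z^u_G(\pi)=\sum_lz_l\binom Ml$. This polynomial agrees with $Z_\pi$ at all powers of $2$, so the two are equal.
\end{proof}

For $\alpha=\beta$, only strictly increasing maps on non-crossing partitions contribute, which gives the second formula in \eqref{CEPP}. For $\alpha=\kappa$ and $\pi$ non-crossing, $Z_\pi$ is the weak order polynomial of $t(\pi)$. By reciprocity \cite[Section 3.15]{Stanley} it equals $(-1)^{|\pi|}P_{t(\pi)}(-x)$, which gives the first formula. For $\alpha=\gamma$, the map $f$ is constant on the blocks of $\bar\pi$, and in the same way
\[
\rho(a_1\cdots a_n)=\sum_{\pi\in\SP^{\irr}(n)}(-1)^{|\bar\pi|-1}\omega(t(\bar\pi))\,\gamma_\pi.
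\]
This last identity also follows from \eqref{CEPP} and \cite{L02}.

\section{Classical-monotone cumulant-cumulant relations}
\label{sec:classical}

We turn to the opposite direction. In low orders, $\gamma$ and $\rho$ agree on words of length at most two, and
\begin{align*}
\gamma(a_1a_2a_3)&=\rho(a_1a_2a_3)-\tfrac12\rho(a_1a_3)\rho(a_2),\\
\gamma(a_1a_2a_3a_4)&=\rho(a_1a_2a_3a_4)-\rho(a_1a_3)\rho(a_2a_4)-\tfrac12\rho(a_1a_4)\rho(a_2a_3)\\
&\quad-\tfrac12\rho(a_1a_3a_4)\rho(a_2)-\tfrac12\rho(a_1a_2a_4)\rho(a_3)+\tfrac13\rho(a_1a_4)\rho(a_2)\rho(a_3).
\end{align*}
The signs alternate with the number of blocks. The following graph explains why.

\begin{defi}
Let $\lambda$ be a total order on the blocks of $\pi$. The graph $\Gamma(\pi,\lambda)$ has the blocks as vertices, and two blocks are adjacent if the later one covers the earlier one.
\end{defi}

So crossing blocks are always adjacent, and nested blocks are adjacent when the inner one comes first. The graph has no edge exactly when $(\pi,\lambda)$ is a monotone partition.

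For a graph $\Gamma$ with $k$ vertices, let $a(\Gamma)$ be the number of acyclic orientations whose only sink is a prescribed vertex. By a theorem of Greene and Zaslavsky \cite{GZ}, this number does not depend on the vertex, and the chromatic polynomial satisfies $\chi_\Gamma'(0)=(-1)^{k-1}a(\Gamma)$. It is positive exactly when $\Gamma$ is connected, and then it is the value of the Tutte polynomial at $(1,0)$.

\begin{theo}\label{thm:classical}
We have $\gamma(a_1\cdots a_n)=\sum_{\pi\in\SP(n)}c(\pi)\rho_\pi$ with
\[
c(\pi)=\frac{(-1)^{|\pi|-1}}{|\pi|!}\sum_\lambda a\big(\Gamma(\pi,\lambda)\big),
\]
the sum running over all total orders of the blocks. The coefficient $c(\pi)$ is non-zero if and only if $\pi$ is irreducible, and its sign is then $(-1)^{|\pi|-1}$.
\end{theo}

\begin{proof}
Choose $\lambda$ uniformly at random. A forest $F$ has $|F|!/F!$ linear extensions, so $\um(\pi)$ is the probability that $\Gamma(\pi,\lambda)$ has no edge. The restrictions of $\lambda$ to disjoint sets of blocks are independent and uniform. Hence, for every map $f\colon\pi\to[M]$,
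\[
\prod_i\um(\pi|_{f^{-1}(i)})=\mathbb P\big(f\text{ is a proper colouring of }\Gamma(\pi,\lambda)\big).
\]
For the complete digraph of tensor type on $M$ vertices, every $f$ is a weak colouring. Summing over $f$ and applying Theorem \ref{thm:general}, we find
\[
Z_\pi(x)=\frac1{|\pi|!}\sum_\lambda\chi_{\Gamma(\pi,\lambda)}(x).
\]
Its linear coefficient is the stated one.

If $\pi$ is reducible, all the graphs are disconnected. If $\pi$ is irreducible, order its blocks by increasing $\max V-\min V$. A nested block then precedes every block in which it is nested, so every pair related by $\to$ is an edge, and the graph is connected.
\end{proof}

\begin{rem}
The cases computed in \cite{AHLV} can be read off. If $\pi$ has no nesting, every $\Gamma(\pi,\lambda)$ is the crossing graph. If $t(\pi)=B_+(\bullet^{k-1})$, the graph is connected only when the outer block comes last, so $|c(\pi)|=1/k$. Outside these cases, $\{\{1,5\},\{2,4\},\{3\}\}$ has coefficient $(2+1+1)/6=2/3$, and $\{\{1,4\},\{2,5\},\{3\}\}$ has coefficient $(2+2+1+1)/6=1$.
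\end{rem}

\section{Extremal values of Murua's coefficients}
\label{sec:omega}

The coefficients $\omega$ have no such sign pattern: by \eqref{umbral}, $\omega(B_+(\bullet^{k-1}))=B_{k-1}$. In this section we estimate them by following the cancellations through the recursion \eqref{rec}.

\smallskip

For a non-empty forest $F$ with $d$ vertices and $P_F=\sum_{j=1}^dp_jx^j$, and for an integer $h\ge0$, put
\[
\nu_h(F):=\sum_{j=1}^d|p_j|\,\frac{(j+h)!}{(d+h)!}\,\tau^{d-j}.
\]
Thus $\nu_h(\bullet)=1$. By \eqref{bern} and \eqref{umbral},
\begin{equation}\label{omnu}
|\omega(B_+(F))|\le4\,b_d\,\nu_0(F).
\end{equation}

\begin{lemma}\label{lem:nu}
For non-empty forests $F,F'$ with $d,d'$ vertices,
\begin{align}
\nu_h(FF')&\le\nu_{h+d'}(F)\,\nu_{h+1}(F'),\label{nuA}\\
\nu_h(B_+(F))&\le\Big(\frac12+\frac4{h+1}\Big)\nu_{h+1}(F),\label{nuB}\\
\nu_h(B_+(F))&\le\Big(\frac1{d+1}+\frac4{h+1}\Big)\nu_0(F).\label{nuC}
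\end{align}
\end{lemma}

\begin{proof}
For $i\ge1$ and $j\le d'$ we have
\[
\frac{(i+j+h)!}{(i+d'+h)!}\le\frac{(j+h+1)!}{(d'+h+1)!}.
\]
Applying this to the product of the terms $x^i$ of $P_F$ and $x^j$ of $P_{F'}$ gives \eqref{nuA}.

Next use \eqref{faul}, with $B_0=1$ for the top term and $|B_l|/l!\le4\tau^{-l}$ for the others:
\[
\nu_h(B_+(F))\le\sum_{j=1}^d|p_j|\,\frac{j!\,\tau^{d-j}}{(d+h+1)!}\Big(\frac{(j+h+1)!}{(j+1)!}+4\sum_{i=0}^j\frac{(i+h)!}{i!}\Big).
\]
The bracket is non-decreasing in $j$ and equals
\[
\frac{(j+h+1)!}{j!}\Big(\frac1{j+1}+\frac4{h+1}\Big).
\]
The bound $1/(j+1)\le1/2$ gives \eqref{nuB}. Replacing the bracket by its value at $j=d$ gives \eqref{nuC}.
\end{proof}

\begin{prop}\label{prop:bound}
There is an absolute constant $C$ such that every tree $t$ with $k$ vertices satisfies $|\omega(t)|\le C(3/4)^{r(t)}b_{k-1}$ and, for each vertex $v$ other than the root,
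\begin{equation}\label{bound}
|\omega(t)|\le C\Big(\frac34\Big)^{r(t)}\Big(\frac1{s_v}+\frac1{k-s_v}\Big)\,b_{k-1}.
\end{equation}
\end{prop}

\begin{proof}
It suffices to prove \eqref{bound}. Put $\mu_h(F)=(4/3)^{r(F)}\nu_h(F)$. Inequality \eqref{nuA} holds for $\mu$ as well, and \eqref{nuB} becomes $\mu_h(B_+(F))\le c_h\mu_{h+1}(F)$ with $c_h=\frac23+\frac{16}{3(h+1)}$. We have $c_h\le6$ always, and $c_h\le1$ for $h\ge15$.

By induction on $|F|$, it follows that $\mu_h(F)\le1$ for all $h\ge15$. The numbers $A_h=\sup\{\mu_{h'}(F):h'\ge h,\ F\neq\emptyset\}$ therefore satisfy $A_{15}=1$ and $A_h\le6A_{h+1}^2$. So $C_0:=\max(6,A_0)$ is finite.

Write $t=B_+(F)$ and $s=s_v$. Starting from $\mu_0(F)$, we reduce $F$ to $t_v$ step by step. If the current forest has several trees, we apply \eqref{nuA}, taking for $F'$ the trees that do not contain $v$. If it is a single tree with root different from $v$, we remove the root by \eqref{nuB}. Each step raises $h$ by the number of vertices removed. It costs a factor at most $C_0$, and at most $1$ once $h\ge15$. Hence
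\[
\mu_0(F)\le C_0^{15}\,\mu_{k-1-s}(t_v)\le C_0^{15}\cdot\frac43\,C_0\Big(\frac1s+\frac4{k-s}\Big).
\]
The last inequality is \eqref{nuC} if $s\ge2$, and is trivial if $s=1$. Now apply \eqref{omnu}.
\end{proof}

Fix a tree and one of its vertices $z$, and attach a variable number of new leaves to $z$. We call the resulting trees a \emph{family with hub $z$}. Its \emph{profile} is the forest $K$ obtained from the fixed tree by re-rooting it at $z$ and then deleting $z$.

We also need a re-rooting identity known from the theory of B-series (see \cite{CEM}). Let $t'$ be $t$ re-rooted at a child of its root, and let $t''$ be $t$ with the edge to that child contracted. Cutting the edge leaves two trees $t_1,t_2$. Comparing the colours of their roots gives $P_{t_1}P_{t_2}=P_t+P_{t'}+P_{t''}$, and therefore
\begin{equation}\label{reroot}
\omega(t)+\omega(t')+\omega(t'')=0.
\end{equation}
Together with \eqref{umbral}, one and two applications of \eqref{reroot} yield, for $k\ge4$,
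\begin{equation}\label{values}
\begin{split}
\omega(B_+^2(\bullet^{k-2}))&=-B_{k-1}-B_{k-2},\\
\omega(B_+^3(\bullet^{k-3}))&=\tfrac12B_{k-1}+\tfrac32B_{k-2}+B_{k-3}.
\end{split}
\end{equation}

\begin{lemma}\label{lem:hub}
\begin{itemize}
\item[(i)] Let $\varepsilon>0$. Every infinite set of trees $t$ with $|\omega(t)|\ge\varepsilon b_{|t|-1}$ contains infinitely many members of one family.
\item[(ii)] In a family with profile $K$, we have $|\omega(t)|/|B_{k-1}|\to1/K!$ as $k=|t|$ tends to infinity through odd values.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By Proposition \ref{prop:bound} there is $L$ such that $r(t)\le L$ and $\min(s_v,k-s_v)\le L$ for all non-root vertices $v$ of these trees. Let $z$ be the deepest vertex with $s_z>k/2$. At most $L$ vertices lie outside $t_z$. Every child of $z$ carries a subtree of size at most $L$, and at most $L$ children are not leaves. Removing the leaves attached to $z$ thus leaves a tree of bounded size, for which there are finitely many possibilities.

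(ii) By \eqref{reroot} and Proposition \ref{prop:bound}, moving the root to $z$ changes $|\omega|$ by $O(b_{k-2})$. When $z$ is the root, \eqref{umbral} applied to $x^{k-1-|K|}P_K(x)$ gives $\omega(t)=B_{k-1}/K!+O(b_{k-2})$. Finally $b_{k-2}=o(|B_{k-1}|)$ by \eqref{bern}.
\end{proof}

Trees of even size have smaller coefficients, because of a parity cancellation.

\begin{lemma}\label{lem:even}
If $k=|t|\ge4$ is even, then $|\omega(t)|=O((7/8)^{r(t)}b_{k-2})$. If moreover $r(t)$ stays bounded, then
\begin{equation}\label{even}
\omega(t)=-\frac12\sum_v\omega(t\setminus v)+O(b_{k-3}),
\end{equation}
where $v$ runs over the non-leaf vertices for which $t\setminus v$ is a tree.
\end{lemma}

\begin{proof}
Let $\Sigma^0$ be given by \eqref{faul} without the term containing $B_1$. Define $P^0_F$ by \eqref{rec} with $\Sigma^0$ in place of $\Sigma$, and let $\omega^0(F)$ be its linear coefficient. The polynomial $P_F^0$ has the parity of $|F|$, so $\omega^0(F)=0$ unless $F$ is a tree of odd size. The proofs of Lemma \ref{lem:nu} and Proposition \ref{prop:bound} apply unchanged to $P^0$ and $\omega^0$.

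We have $\Sigma1=\Sigma^01$, and $\Sigma R=\Sigma^0R-\frac12R$ if $R(0)=0$. By induction, $P_F=\sum_X(-\frac12)^{|X|}P^0_{F\setminus X}$, where $X$ runs over the sets of non-leaf vertices. So, for a tree of any size $k$,
\[
\omega(t)=\sum_X\Big(-\frac12\Big)^{|X|}\omega^0(t\setminus X).
\]
Since $b_{i-1}/b_i=\tau/i$ tends to $0$, there is $C'$ with $b_{i-l}\le C'4^{-l}b_i$ for all $l\le i$. With $r=r(t)$, the terms with $|X|\ge j$ thus contribute at most
\[
C\sum_{l\ge j}\binom rl2^{-l}\Big(\frac34\Big)^{r-l}b_{k-1-l}\le CC'4^j\Big(\frac78\Big)^rb_{k-1-j}.
\]
For even $k$ the term $X=\emptyset$ vanishes. Taking $j=1$ gives the first claim, and taking $j=2$ gives \eqref{even} with $\omega^0(t\setminus v)$ on the right. The case $j=1$, applied to $t\setminus v$, shows that $\omega^0(t\setminus v)=\omega(t\setminus v)+O(b_{k-3})$.
\end{proof}

\begin{lemma}\label{lem:y}
For every forest $F$, the sum $y(F)=\sum_w1/(F\setminus w)!$ over its non-leaf vertices $w$ is at most $1$.
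\end{lemma}

\begin{proof}
We use induction on the size. For non-empty $F$, we have $y(B_+(F))=1/F!+y(F)/|F|$. This equals $1$ if $F$ has no edge. Otherwise $F!\ge2$ and $|F|\ge2$, so it is at most $1$. If a forest has $l$ trees with at least one edge, each of them has factorial at least $2$, and so $y\le l\,2^{1-l}\le1$.
\end{proof}

\begin{theo}\label{thm:max}
For all sufficiently large $k$,
\[
\max_{|t|=k}|\omega(t)|=\begin{cases}|B_{k-1}|&\text{if $k$ is odd},\\[2pt] \frac32|B_{k-2}|&\text{if $k$ is even}.\end{cases}
\]
For odd $k$ the maximum is attained exactly at $B_+(\bullet^{k-1})$ and $B_+^2(\bullet^{k-2})$. For even $k$ it is attained only at $B_+^3(\bullet^{k-3})$.
\end{theo}

\begin{proof}
By \eqref{umbral} and \eqref{values}, the listed trees have the stated values. Suppose that infinitely many other trees $t$, of sizes $k$ with a fixed parity, reach or exceed them. We pass to subsequences freely.

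\emph{Odd $k$.} By Lemma \ref{lem:hub}, the trees belong to a family with $K!=1$. So all their edges contain the hub, and $t$ is one of the two listed trees. This is a contradiction.

\emph{Even $k$.} By Lemma \ref{lem:even}, $r(t)$ is bounded and \eqref{even} applies. Some term $|\omega(t\setminus v)|$ is then at least $\varepsilon b_{k-2}$, for a fixed $\varepsilon>0$. By Lemma \ref{lem:hub}(i), we may assume that the trees $t\setminus v$ lie in one family, with hub $z$. When $v$ is put back, there are two possibilities. Either the trees $t$ themselves lie in one family, or $v$ is a child of $z$ and the numbers of leaves attached to $v$ and to $z$ both tend to infinity.

In the second case, $v$ is a non-root vertex of every other tree occurring in \eqref{even}, and both $s_v$ and $k-s_v$ tend to infinity. By \eqref{bound}, those terms are $o(b_{k-2})$. Lemma \ref{lem:hub}(ii) then gives $|\omega(t)|\le(\frac12+o(1))|B_{k-2}|$, a contradiction.

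So the trees $t$ lie in one family. Let $z$ now denote its hub, $K$ its profile, and $o$ the root of $t$. Deleting a non-leaf vertex other than $o$ amounts to contracting the edge to its parent. This produces a family with profile $K\setminus w$, where $w$ is the end of that edge farther from $z$. Different edges give different $w$, and $w$ is a non-leaf vertex of $K$, except possibly when $w=o$. The root itself can be deleted only if it has a single child, that is, if $o$ is a leaf of $K$, and the resulting profile is $K\setminus o$. By \eqref{even} and Lemma \ref{lem:hub}(ii),
\[
\limsup\frac{|\omega(t)|}{|B_{k-2}|}\le\frac{y(K)}2+\begin{cases}1/(K\setminus o)!&\text{if $o$ is a leaf of $K$},\\0&\text{otherwise}.\end{cases}
\]
By Lemma \ref{lem:y}, the right side reaches $3/2$ only if $y(K)=1$, the vertex $o$ is a leaf of $K$, and $K\setminus o$ has no edge. Then $K$ has exactly one edge, and this edge ends at $o$. That means $t=B_+^3(\bullet^{k-3})$, a contradiction.
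\end{proof}

\begin{rem}
The restriction to large $k$ cannot be dropped. The ladder with $k$ vertices has $P_t=\binom xk$, so $|\omega(t)|=1/k$. For $k=5$ this exceeds $|B_4|=1/30$.
\end{rem}

\section{The norm of monotone cumulants}
\label{sec:norm}

We finally determine how large the whole sum \eqref{CEPP} can be. Let $M_n$ be the supremum of $|\rho(a_1\cdots a_n)|$ over all unital $C^*$-algebras with a state $\varphi$ and all $a_i$ with $\|a_i\|\le1$.

Write $\varphi(a)=\langle a\xi,\xi\rangle$ in a representation of $A$, and let $Q$ be the orthogonal projection onto $\xi^\perp$. Inserting $1=Q+(1-Q)$ between consecutive factors of a moment gives the familiar formula
\begin{equation}\label{bool}
\beta(a_1\cdots a_j)=\langle a_1Qa_2Q\cdots Qa_j\xi,\xi\rangle.
\end{equation}
Boolean cumulants of contractions are thus bounded by $1$, and free cumulants grow at most exponentially. Monotone cumulants behave differently. Free cumulants of order at least two vanish when one entry is the unit, so \eqref{CEPP} gives $\rho(a\,1\cdots1\,a)=(-1)^nB_{n-2}\,\kappa(aa)$ on words of length $n$. We show that the growth in this example is the largest possible, and we find the optimal constant.

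\begin{theo}\label{thm:norm}
As $n\to\infty$,
\[
M_n=\Big(\ee^{\tau}+(-1)^n\ee^{-\tau}+O\Big(\frac{\log n}n\Big)\Big)\frac{(n-2)!}{\tau^{n-2}},\qquad\tau=2\pi.
\]
The asymptotic value is attained by unitary $2\times2$ matrices.
\end{theo}

\begin{proof}
Put $d=n-2$ and $\Lambda_d=\sum_j\binom dj|B_j|$. We have $\binom djb_j=b_d\tau^{d-j}/(d-j)!$ and $\zeta(j)=1+O(2^{-j})$. So \eqref{bern} gives
\[
\Lambda_d=\big(\ee^\tau+(-1)^d\ee^{-\tau}+O(2^{-d})\big)\,b_d.
\]
We use the Boolean form of \eqref{CEPP}.

\emph{Lower bound.} Take $\xi=(1,0)\in\mathbb C^2$ and
\[
a_1=a_n=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad a_2=\dots=a_{n-1}=\begin{pmatrix}1&0\\0&\ii\end{pmatrix}.
\]
By \eqref{bool}, an inner block contributes $1$ if it is a singleton and $0$ otherwise. An outer block of size $l+2$ contributes $\ii^l$. Hence $\rho(a_1\cdots a_n)=\sum_j\binom djB_j\,\ii^{d-j}$. Since $B_j\ii^{-j}=-|B_j|$ for even $j\ge2$, we obtain $M_n\ge\Lambda_d-d-2$.

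\emph{Upper bound.} Let $\|a_i\|\le1$, and put $m_i=|\varphi(a_i)|$ and $x_i=(1-m_i^2)^{1/2}$. Then $\|Qa_i\xi\|\le x_i$ and $\|Qa_i^*\xi\|\le x_i$. By \eqref{bool},
\begin{equation}\label{betabound}
|\beta(a_V)|\le x_{\min V}\,x_{\max V}\le1\qquad\text{if }|V|\ge2.
\end{equation}
The partitions whose inner blocks are all singletons contribute at most $\Lambda_d$ in absolute value. It remains to show that the others contribute $O(b_d\log n/n)$, uniformly in the $a_i$.

Let $\pi\in\NC^{\irr}(n)$ have $k$ blocks, among which $l\ge1$ are inner blocks of size at least two. Each $i\in\{2,\dots,n-1\}$ has one of four roles: it is a singleton, the minimum of a larger block, the maximum of a larger block, or a non-extreme element of its block. These roles determine $\pi$. Let $X$ be the set of the $2l$ minima and maxima, and $J$ the set of non-extreme elements. With $j=l+|J|$ we have $k-1=d-j$. Since $d!/(d-j)!\ge(d!)^{j/d}\ge(d/\ee)^j$,
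\[
b_{k-1}\le(\tau\ee/d)^j\,b_d.
\]

Choose an inner block with minimum $p$ and maximum $q>p$. Let $s$ be the size of its subtree, and put $L=q-p+1$. The interval $[p,q]$ is a union of $s$ blocks, and its complement is a union of $k-s$ blocks. As $n-k=j+1$, we get $L\le s+j+1\le2^{j+1}s$, and likewise $n-L\le2^{j+1}(k-s)$. Therefore
\[
\frac1s+\frac1{k-s}\le2^{j+1}g_{pq},\qquad g_{pq}:=\frac1L+\frac1{n-L}.
\]
Set $\eta^2=2\tau\ee/d$. By \eqref{bound} and \eqref{betabound},
\[
|\omega(t(\pi))\beta_\pi|\le2C\,b_d\,g_{pq}\;\eta^{2|J|}\prod_{i\in X}(\eta x_i)\prod_{i\notin X\cup J}m_i ,
\]
where all indices range over $\{2,\dots,n-1\}$. We sum over $p<q$ and over the four roles of every other index. The total contribution of these partitions is at most
\begin{equation}\label{error}
2C\,b_d\,\eta^2\sum_{p<q}g_{pq}\,x_px_q\prod_{i\ne p,q}\big(m_i+2\eta x_i+\eta^2\big).
\end{equation}

Let $S=\sum_{i=2}^{n-1}x_i^2$. From $m_i\le1-x_i^2/2$ and $2\eta x_i\le4\eta^2+x_i^2/4$, each factor of the product is at most $\exp(5\eta^2-x_i^2/4)$. As $d\eta^2$ is a constant, the product is $O(\ee^{-S/4})$. Moreover,
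\[
\sum_{p<q}g_{pq}\,x_px_q\le\frac12\sum_{p<q}g_{pq}(x_p^2+x_q^2)=O(S\log n).
\]
Since $S\ee^{-S/4}$ is bounded and $\eta^2=O(1/n)$, the quantity \eqref{error} is $O(b_d\log n/n)$.
\end{proof}

\end{document}
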